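\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}

\title{Norming vectors and partial products on operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dor-On and Russell that a completely contractive partial product on an operator space becomes composition of operators in some unital completely isometric representation. We obtain the representation by restricting to an invariant subspace, which we find by examining the vectors at which a $2\times 2$ block matrix attains its norm. Beyond Ruan's theorem, the argument needs only the GNS construction, weak* compactness and Zorn's lemma. It uses no multipliers, envelopes or dilations, and it does not require the product to be bilinear.
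\end{abstract}

\maketitle

\section{Introduction}

Ruan's theorem \cite{Ruan} describes the subspaces of $\bB(\cH)$ in terms of their matrix norms. These norms also detect algebraic structure. Blecher, Ruan and Sinclair used them to characterize unital operator algebras \cite{BRS}, and Blecher and Neal used them to decide when a given element can be represented as the identity operator \cite{BN}.

Dor-On and Russell recently found a common framework for these two results \cite{DR}. They consider an operator space $\V$, a norm-one element $e$, and a product $m$ with unit $e$ which is defined only on a set $\D\subseteq\V\times\V$. Their main realization theorem \cite[Corollary 4.14]{DR} states that $m$ is completely contractive exactly when there is a complete isometry $\pi:\V\to\bB(\cH)$ with
\[
\pi(e)=I \qquad\text{and}\qquad \pi(m(a,b))=\pi(a)\pi(b)\quad\text{for all }(a,b)\in\D .
\]
They show moreover that the product is realized in the C*-envelope of $\V$ \cite[Theorem 4.13]{DR}. We reprove these statements in Theorem \ref{t:main} and Corollary \ref{c:envelope}.

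The proof in \cite{DR} has three ingredients. The unit is handled by the Blecher--Neal theorem, whose proof uses the ternary envelope. The product is handled by the multiplier theorem of Blecher, Effros and Zarikian \cite{BEZ}, applied to an auxiliary space of upper triangular matrices. The C*-envelope of that space is then computed by means of injective and ternary envelopes. Envelopes also underlie the known short proofs for everywhere defined products \cite{BlecherShilov, BlecherDual, BP}, including the one through Paulsen's simplified proof of the multiplier theorem \cite[Chapter 16]{Paulsen}.

Our proof needs none of these ingredients. Two norm estimates, given in Proposition \ref{p:unit}, represent $e$ as the identity. For the product, let $(a,b)\in\D$, let $x$ be a matrix over $\V$, and consider
\[
Z=\begin{pmatrix} tx&0\\ b&e\end{pmatrix},\qquad t\gg 0 .
\]
If $Z$ attains its norm at $(\xi,\zeta)$, then $\xi$ almost norms $x$, and $b\xi=\mu\zeta$ for a scalar $\mu$. The coefficients of this linear relation lie in $\V$, and complete contractivity allows us to multiply them by $a$. The result is $m(a,b)\xi=\mu a\zeta=ab\xi$. The same relation $b\xi=\mu\zeta$ also yields invariance under $b$. This is the content of Lemma \ref{l:main}, and the theorem follows from it by Zorn's lemma.

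Several steps have precedents. The first estimate in Proposition \ref{p:unit} is from the proof of \cite[Theorem 4.8]{DR}, and the second is from the proof of \cite[Theorem 2.1]{BN}. Testing complete contractivity on a diagonal matrix with entries $a$ and $e$ is standard in multiplier theory \cite{BlecherDual}, and is done in \cite{DR} as well. Block matrices with a large parameter are used in \cite[Section 3]{BN} to recognize products in which one factor is an isometry or a coisometry. Passing to a minimal norming object is the idea behind the Shilov boundary and Hamana's work \cite{Hamana}; see \cite{CT} for related uses of norm attainment. The step for which we know no precedent is Lemma \ref{l:main}.

Section \ref{s:prelim} fixes notation and records a compactness argument. Section \ref{s:products} defines partial products and proves the theorem, treating first the unit and then the product.

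\section{Preliminaries}\label{s:prelim}

We refer to \cite{Paulsen} for operator spaces and complete isometries. The only result of that theory needed for Theorem \ref{t:main} is the following.

\begin{theorem}[Ruan \cite{Ruan}]\label{t:Ruan}
Every abstract operator space admits a linear complete isometry into a unital C*-algebra.
\end{theorem}

Linear maps are applied to matrices entrywise. When a single element $v$ occupies an $n\times n$ block of a matrix, or acts on $\cH^n$, it stands for the diagonal matrix $I_n\otimes v$.

The C*-envelope appears only in Corollary \ref{c:envelope}. For a unital operator space $\V$, it is a C*-algebra $C^*_e(\V)$ generated by the range of a unital complete isometry $j$, with the following defining property \cite{Hamana}: for each unital complete isometry $\pi:\V\to\bB(\cH)$ there is a $*$-homomorphism $q:C^*(\pi(\V))\to C^*_e(\V)$ with $q\circ\pi=j$.

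We call a faithful unital representation $\A\subseteq\bB(\cH)$ of a unital C*-algebra \emph{full} if, for every $n$, each state of $M_n(\A)$ is the vector state of a unit vector in $\cH^n$. Full representations exist. Indeed, the matrix units identify the GNS representation of a state of $M_n(\A)$ with the $n$-th amplification of a unital representation of $\A$, and we take the direct sum of these representations over all $n$ and all states.

\begin{definition}
Let $\V$ be a subspace of a fully represented C*-algebra $\A\subseteq\bB(\cH)$. For $\F\subseteq\A$, write $\ker\F=\{\xi\in\cH: f\xi=0\text{ for all }f\in\F\}$. We call $\F$ \emph{negligible} if, for every $n$, each nonzero $x\in M_n(\V)$ attains its norm at a unit vector in $(\ker\F)^n$.
\end{definition}

\begin{lemma}\label{l:compact}
Let $\V$, $\A$ and $\F$ be as above. Suppose that for every norm-one $x\in M_n(\V)$, every finite $\F_0\subseteq\F$ and every $0<\epsilon<1$, there is $\xi\in(\ker\F_0)^n$ with $\|\xi\|\le1$ and $\|x\xi\|\geq1-\epsilon$. Then $\F$ is negligible. In particular, the empty set is negligible, and so is the union of a chain of negligible sets.
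\end{lemma}

\begin{proof}
Fix $x$. For each $\F_0$ and $\epsilon$, consider the set of states $\omega$ of $M_n(\A)$ such that $\omega(x^*x)\ge(1-\epsilon)^2$ and $\omega(I_n\otimes f^*f)=0$ for all $f\in\F_0$. These sets are nonempty, weak* compact and directed downward, so some state lies in all of them. A unit vector representing this state belongs to $(\ker\F)^n$ and norms $x$.
\end{proof}

\section{Realization of partial products}\label{s:products}

Let $\V$ be an operator space and let $e\in\V$ have norm one. By a \emph{partial product} on $(\V,e)$ we mean a function $m:\D\to\V$, defined on a set $\D\subseteq\V\times\V$ containing $\bC e\times\V$ and $\V\times\bC e$, such that
\[
m(\mu e,v)=m(v,\mu e)=\mu v\qquad(\mu\in\bC,\ v\in\V).
\]
Every partial product in the sense of \cite{DR} is of this kind. The definition given there also includes bilinearity conditions, which we will not need.

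Following \cite{DR}, matrices $A=(a_{ik})$ and $B=(b_{kj})$ over $\V$ of compatible sizes form a \emph{valid pair} if $(a_{ik},b_{kj})\in\D$ for all $i,k,j$. In that case $A\odot_m B$ denotes the matrix with entries $\sum_k m(a_{ik},b_{kj})$. The product is \emph{completely contractive} if
\[
\|A\odot_m B\|\le\|A\|\,\|B\|\qquad\text{for every valid pair }(A,B).
\]

\subsection{The unit}

We first show that $e$ can be represented as the identity. The result is known \cite{BN, DR}, but the proof below avoids the ternary envelope.

\begin{proposition}\label{p:unit}
If $(\V,e)$ has a completely contractive partial product, then there is a complete isometry of $\V$ into some $\bB(\K)$ which takes $e$ to $I$.
\end{proposition}

\begin{proof}
Let $x\in M_n(\V)$ have norm one. Then
\[
2=\|x+x\|=\left\|\begin{pmatrix}x&e\end{pmatrix}\odot_m\begin{pmatrix}e\\x\end{pmatrix}\right\|
\le\left\|\begin{pmatrix}x&e\end{pmatrix}\right\|\,\left\|\begin{pmatrix}e\\x\end{pmatrix}\right\| .
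\]
The row and the column each have norm at most $\sqrt2$, so both have norm exactly $\sqrt2$.

By Theorem \ref{t:Ruan}, we may assume that $\V$ lies in a fully represented C*-algebra $\A\subseteq\bB(\cH)$. Put $\K=\ker(I-e^*e)$. Since $\|e^*e+x^*x\|=2$, there is a unit vector $\xi\in\cH^n$ with $\|e\xi\|^2+\|x\xi\|^2=2$. Thus $\|e\xi\|=\|x\xi\|=1$, so $\xi$ lies in $\K^n$ and norms $x$. As $x$ was arbitrary, $\rho(v)=v|_\K$ defines a complete isometry $\rho:\V\to\bB(\K,\cH)$, and $u=\rho(e)$ is an isometry.

With $y=\rho(x)$, the norm of the row now gives
\[
2=\left\|\begin{pmatrix}y&u\end{pmatrix}\right\|^2
=\left\|\begin{pmatrix}y^*y&0\\0&I\end{pmatrix}+\begin{pmatrix}0&y^*u\\u^*y&0\end{pmatrix}\right\|\le1+\|u^*y\| .
\]
Hence $\|u^*y\|=1$, and $v\mapsto u^*\rho(v)$ is the required map.
\end{proof}

\subsection{The product}

A unital complete isometry need not respect the product, as the next example shows.

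\begin{example}
Let $\V=\operatorname{span}\{1,z,z^2\}\subseteq C(\mathbb{T})$, with pointwise multiplication defined whenever the result lies in $\V$. Let $\varphi$ be the state with density $1+\operatorname{Re}z^2$. Then $v\mapsto v\oplus\varphi(v)$ is a unital complete isometry, but $\varphi(z)^2=0$ and $\varphi(z^2)=\frac12$. The product is recovered by discarding the second summand.
\end{example}

The following lemma shows that the part of the Hilbert space on which the product fails can always be discarded.

\begin{lemma}\label{l:main}
Let $m$ be a completely contractive partial product on $(\V,e)$. Suppose that $\V$ lies in a fully represented C*-algebra $\A\subseteq\bB(\cH)$ and that $e=I$. If $\F\subseteq\A$ is negligible and $(a,b)\in\D$, then
\[
\F'=\F\cup\F b\cup\{m(a,b)-ab\}
\]
is negligible.
\end{lemma}

\begin{proof}
Let $x\in M_n(\V)$ have norm one and let $t>0$. Set
\[
Z=\begin{pmatrix}tx&0\\ b&e\end{pmatrix}\in M_{2n}(\V),\qquad \lambda=\|Z\|\ge t,\qquad\mu=\lambda^2-1 .
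\]
Since $\F$ is negligible, $Z$ attains its norm at a unit vector $\eta=(\xi,\zeta)$ with $\xi,\zeta\in(\ker\F)^n$.

The operator $Q=\lambda^2I-Z^*Z$ satisfies $0\le Q\le\lambda^2I$ and $Q\eta=0$. The bottom block row of $-Q$ is
\[
Y=\begin{pmatrix}b&-\mu e\end{pmatrix},
\]
which is a matrix over $\V$. From $Y\eta=0$ we get
\begin{equation}\label{e:b}
b\xi=\mu\zeta .
\end{equation}
Also $Y^*Y\le Q^2\le\lambda^2Q$, that is, $\lambda^2Z^*Z+Y^*Y\le\lambda^4I$. Thus the matrix $B$ below has norm at most $\lambda^2$. Put $r=\|a\|$ and
\[
A=\begin{pmatrix}re&0\\0&a\end{pmatrix}\in M_{3n}(\V),\qquad
B=\begin{pmatrix}\lambda Z\\Y\end{pmatrix}\in M_{3n,2n}(\V),
\]
where the diagonal blocks of $A$ have sizes $2n$ and $n$. Then $\|A\|=r$. The pair $(A,B)$ is valid, because $a$ is paired only with $b$ and with multiples of $e$. Its product is
\[
A\odot_mB=\begin{pmatrix}r\lambda Z\\X\end{pmatrix},\qquad\text{where }X=\begin{pmatrix}m(a,b)&-\mu a\end{pmatrix}.
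\]
Complete contractivity gives
\[
r^2\lambda^4+\|X\eta\|^2=\|(A\odot_mB)\eta\|^2\le r^2\lambda^4 .
\]
Therefore $X\eta=0$, which says that
\begin{equation}\label{e:ab}
m(a,b)\xi=\mu a\zeta .
\end{equation}

By \eqref{e:b} and \eqref{e:ab} we have $m(a,b)\xi=ab\xi$. By \eqref{e:b} we also have $fb\xi=\mu f\zeta=0$ for all $f\in\F$. Hence $\xi\in(\ker\F')^n$. Finally, $\|\xi\|\le1$ and
\[
t\le\|Z\eta\|\le t\|x\xi\|+\|b\|+1 .
\]
Since $t$ may be arbitrarily large, Lemma \ref{l:compact} shows that $\F'$ is negligible.
\end{proof}

\begin{theorem}[Dor-On--Russell]\label{t:main}
Let $\V$ be an operator space, let $e\in\V$ have norm one, and let $m:\D\to\V$ be a partial product on $(\V,e)$. The following are equivalent.
\begin{enumerate}
\item The product $m$ is completely contractive.
\item There are a Hilbert space $\K$ and a complete isometry $\pi:\V\to\bB(\K)$ such that $\pi(e)=I$ and $\pi(m(a,b))=\pi(a)\pi(b)$ for all $(a,b)\in\D$.
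\end{enumerate}
\end{theorem}

\begin{proof}
If (2) holds, then $\pi(A\odot_mB)=\pi(A)\pi(B)$ for every valid pair, and (1) follows.

Assume (1). By Proposition \ref{p:unit}, we may suppose that $\V$ lies in a C*-algebra $\A$ with identity $e$, which we represent fully on $\cH$. By Lemma \ref{l:compact} and Zorn's lemma, there is a maximal negligible set $\F\subseteq\A$. Lemma \ref{l:main} and maximality give
\[
\F b\subseteq\F\qquad\text{and}\qquad m(a,b)-ab\in\F\qquad\text{for all }(a,b)\in\D .
\]
Since $(e,v)\in\D$ for every $v\in\V$, the first of these shows that $\K=\ker\F$ is invariant under $\V$. Define $\pi(v)=v|_\K$. This map is unital, and it is completely isometric because $\F$ is negligible. For $(a,b)\in\D$ we have $\pi(a)\pi(b)=(ab)|_\K=\pi(m(a,b))$.
\end{proof}

\begin{corollary}\label{c:envelope}
Let $m:\D\to\V$ be a completely contractive partial product on $(\V,e)$. Then $(\V,e)$ is a unital operator space, and the embedding $j:\V\to C^*_e(\V)$ satisfies $j(m(a,b))=j(a)j(b)$ for all $(a,b)\in\D$.
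\end{corollary}

\begin{proof}
Take $\pi$ from Theorem \ref{t:main}, and apply the $*$-homomorphism $q:C^*(\pi(\V))\to C^*_e(\V)$ to the identity $\pi(m(a,b))=\pi(a)\pi(b)$.
\end{proof}

\begin{remark}
The subspace in the proof of Theorem \ref{t:main} can be made explicit. The operators
\[
(m(a,b)-ab)\,v_1\cdots v_k\qquad\bigl((a,b)\in\D,\ k\ge0,\ v_1,\dots,v_k\in\V\bigr)
\]
all belong to $\F$, so they form a negligible set. Their common kernel is the largest $\V$-invariant subspace of $\cH$ on which $m$ agrees with composition, and restriction to it is already completely isometric.
\end{remark}

\begin{remark}
For $\D=\V\times\V$, Theorem \ref{t:main} gives the Blecher--Ruan--Sinclair characterization of unital operator algebras \cite{BRS}. The argument above therefore also proves that theorem without any extension or factorization theorem for completely bounded maps.
\end{remark}

\end{document}
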